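\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand*{\MMS}{\mathrm{MMS}}
\newcommand*{\nextBag}{\mathtt{nextBag}}
\let\eps\varepsilon

\title{A Short Proof of $\frac{3n}{4n-1}$-MMS Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study maximin share (MMS) fairness for indivisible goods and $n$ agents with additive
valuations. Akrami, Garg, Sharma, and Taki proved that all agents can simultaneously receive a
$(\frac34+\min(\frac1{36},\frac3{16n-4}))$ fraction of their maximin shares. Their proof, like the
later proof of the factor $\frac79$, requires a lengthy analysis. We give a short, self-contained
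induction on the number of agents, based on a single invariant. It yields the factor
$\frac34+\frac3{16n-4}=\frac{3n}{4n-1}$ for every $n$, so the term $\frac1{36}$ can be dropped.
\end{abstract}

\section{Introduction}

A basic task in fair division is to split a set of indivisible goods among $n$ agents with additive
valuations. A standard benchmark for this task is the \emph{maximin share} (MMS) of
Budish~\cite{budish}: the largest $\mu$ such that the agent can divide the goods into $n$ bundles,
each worth at least $\mu$ to her. An allocation is $\alpha$-MMS if it gives every agent at least
$\alpha$ times her maximin share.

How large can $\alpha$ be? Procaccia and Wang~\cite{pw} proved that $\alpha=2/3$ is always
attainable and that $\alpha=1$ is not. The guarantee was raised to $3/4$ by Ghodsi et
al.~\cite{ghodsi} and to $\frac34+\frac1{12n}$ by Garg and Taki~\cite{gt}. Akrami, Garg, Sharma,
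and Taki~\cite{agst} then simplified the Garg--Taki analysis and reached
$\frac34+\min(\frac1{36},\frac3{16n-4})$.

We know of two proofs of this last bound that cover all $n$. The original one normalizes the
instance, introduces dummy goods, distinguishes two kinds of agents and three kinds of bags, and
ends by optimizing over three auxiliary parameters. The other is the proof of the stronger factor
$7/9$ by Huang and Zhou~\cite{hz}, which maintains an auxiliary allocation with three classes of
items through three stages of an algorithm.

In this paper, we give a proof that is much shorter than either.
\begin{itemize}
\item We replace the maximin share by a weaker condition, the existence of a \emph{certificate}.
We show that one agent can always be served so that all the others still have certificates.
Bag filling thereby becomes one more valid reduction, and no analysis across different bags is
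needed.
\item The proof gives the factor $\frac{3n}{4n-1}$. This equals the bound of~\cite{agst} for
$n\ge7$ and exceeds it for $n\le6$. For $n=5$ and $n=6$ we get $15/19$ and $18/23$, where the best
earlier guarantee known to us is $7/9$.
\end{itemize}

\begin{theorem}\label{thm:main}
Every instance with $n$ agents and non-negative additive valuations has a $\frac{3n}{4n-1}$-MMS
allocation. Since $\frac{3n}{4n-1}=\frac34+\frac3{16n-4}$, this allocation is in particular
$(\frac34+\min(\frac1{36},\frac3{16n-4}))$-MMS.
\end{theorem}

\subsection{Related Work}

The first constant factor above $3/4$ was $\frac34+\frac3{3836}$, due to Akrami and
Garg~\cite{ag}. It was followed by $10/13$ (Heidari et al.~\cite{hkss}) and $7/9$~\cite{hz}. These
imply the bound of~\cite{agst} for $n\ge240$, for $n\ge10$, and for all $n$, respectively, and
$7/9$ is better than our factor for $n\ge8$. Feige and Grinberg~\cite{fg} recently showed that the
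attainable factor tends to $1$ as $n$ grows.
\smallskip

\noindent{\bf Special cases.}
The best attainable factor lies between $11/12$~\cite{fn} and $39/40$~\cite{fst} for three agents,
and between $4/5$~\cite{ghodsi} and $20/21$~\cite{eg} for four.
\smallskip

\noindent{\bf Techniques.}
Several of our ingredients are borrowed. The reduction to ordered instances is
from~\cite{bl,bk}. The bundles $S_1,S_2,S_3$ and the pigeonhole argument for removing them are
taken from~\cite{gt}, and bag filling appears in~\cite{ghodsi,gmt}. Starting a bag with either one
large item or two medium ones resembles a bin covering algorithm of Csirik et al.~\cite{cflz}.
The closest relatives of our certificates are the witness allocations of Huang and Zhou~\cite{hz},
which build on~\cite{hl}. There, too, each agent keeps a private partition whose bundles may fall
short of their target, and small items may be treated as fluid. The unit of slack in our
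certificates does the job of the dummy goods in~\cite{gt,agst}. Our contribution is a single
inequality that captures all of this bookkeeping, together with a choice of bundle that always
preserves it.

\subsection{Outline of This Paper}

Section~\ref{sec:prelims} introduces certificates and the operations we perform on them.
Section~\ref{sec:proof} carries out the induction. These two sections rely on no outside result.
Section~\ref{sec:tight} shows that the threshold in the definition of a certificate is optimal.

\section{Preliminaries}\label{sec:prelims}

Write $[t]:=\{1,\dots,t\}$. An \emph{instance} consists of agents $[n]$, goods $[m]$, and values
$v_i(g)\ge0$, extended to sets by $v_i(S):=\sum_{g\in S}v_i(g)$. An \emph{allocation} is a partition
$(A_1,\dots,A_n)$ of the goods, where $A_i$ goes to agent $i$. Parts of a partition may be empty.
Agent $i$'s maximin share $\MMS_i$ is the maximum of $\min_j v_i(P_j)$ over all partitions
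$(P_1,\dots,P_n)$ of the goods.

\subsection{Certified Instance}

We choose units so that every agent's goal is $3$, and say that agent $i$ \emph{accepts} a set $B$
if $v_i(B)\ge3$.

\begin{definition}[Certificate]\label{def:cert}
A \emph{$k$-arrangement} of a set of goods is a partition of it into $k$ \emph{piles}
$P_1,\dots,P_k$ and a \emph{pool} $Z$. Its \emph{score} under a valuation $u$ is
\[ \sum_{j=1}^k\min\bigl(4,\,u(P_j)\bigr)+\sum_{g\in Z}\min\bigl(1,\,u(g)\bigr). \]
In an instance with $n$ agents, a \emph{certificate} for agent $i$ is an $n$-arrangement of all the
goods whose score under $v_i$ is at least $4n-1$. The instance is \emph{certified} if every agent
has a certificate.
\end{definition}

The statement we prove by induction is the following.

\begin{theorem}\label{thm:cert}
Every certified instance has an allocation in which each agent accepts her bundle.
\end{theorem}

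\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:cert}]
An agent with $\MMS_i=0$ is content with any bundle, so we may replace her valuation by that of an
agent with a positive share. (If there is no such agent, any allocation will do.) Now scale each
$v_i$ so that $\MMS_i=4-\frac1n$. A partition attaining $\MMS_i$, with an empty pool, has score at
least $4n-1$. Hence the instance is certified, and every agent can be given value at least
$3=\frac{3n}{4n-1}\MMS_i$.
\end{proof}

Any $n-1$ piles contribute at most $4n-4$ to the score. So in a certificate for an agent with
valuation $u$,
\begin{equation}\label{eq:pile}
u(P)+u(Z)\ge3\qquad\text{for every pile }P.
\end{equation}

The \emph{cost} of modifying an arrangement is the old score minus the new score. Three bounds
follow directly from the definition. Deleting a good $g$ costs at most $u(g)$. Replacing $g$ by a
new good $h$ with $u(h)\le u(g)$ costs at most $u(g)-u(h)$. Moving $g$ from a pile to the pool costs
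at most $\max(0,u(g)-1)$.

\subsection{Ordered Instance}

An instance is \emph{ordered} if $v_i(1)\ge v_i(2)\ge\dots\ge v_i(m)$ for all $i$. The next lemma
is the standard picking argument~\cite{bl,bk}.

\begin{lemma}\label{lem:ordered}
It suffices to prove Theorem~\ref{thm:cert} for ordered instances.
\end{lemma}
\begin{proof}
Let $\widehat v_i(j)$ be the $j$th largest of agent $i$'s values. For each agent this only renames
the goods, so the ordered instance $\widehat v$ is certified. Given an allocation for $\widehat v$,
for $j=1,\dots,m$ let the owner $i$ of good $j$ pick her favorite remaining original good. Only
$j-1$ goods are gone, so her pick is worth at least $\widehat v_i(j)$ to her. Thus no agent loses
value.
\end{proof}

\begin{lemma}\label{lem:prefix}
In an ordered certified instance, every agent has a certificate in which the piles partition $[t]$
for some $t$, and each pile is worth at least $3$ to her.
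\end{lemma}
\begin{proof}
Let $u$ be her valuation. We modify her certificate without lowering its score. First, move all
goods of value less than $1$ to the pool. Next, while $g<h$ for some pool good $g$ and pile good
$h$, swap them; nothing is lost, since $u(g)\ge u(h)\ge1$. The piles now partition a prefix of
$[m]$. Finally, while some pile has value less than $3$, move the first pool good $g$ into it. Such
a good exists by~\eqref{eq:pile}. The pile's contribution grows by at least $\min(1,u(g))$, which is
what the pool loses.
\end{proof}

\subsection{Valid Reductions}

A set $B$ of goods is \emph{safe} for agent $i$ if $[m]\setminus B$ has an $(n-1)$-arrangement with
score at least $4(n-1)-1$ under $v_i$. To show that $B$ is safe, it is enough to remove the goods
of $B$ from her certificate, and reduce the number of piles by one, at a total cost of at most $4$.
If $B$ is safe for everyone, then giving it to an agent who accepts it is a \emph{valid reduction}:
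the remaining instance is again certified.

The next lemma says that if $B$ dominates some pile, then we pay only for $B$.

\begin{lemma}\label{lem:remove}
Let $P$ be a pile in an $n$-arrangement of $[m]$, let $B\subseteq[m]$, and let $u$ be a valuation.
Suppose there is an injection $f\colon P\setminus B\to B\setminus P$ with $u(g)\le u(f(g))$ for all
$g$. Then we can obtain an $(n-1)$-arrangement of $[m]\setminus B$ at cost at most $u(B)$.
\end{lemma}
\begin{proof}
Delete the pile $P$. Put each $g\in P\setminus B$ back in the place of $f(g)$, and delete the other
goods of $B\setminus P$. The total cost is at most
$u(P)+u(B\setminus P)-u(P\setminus B)=u(B)$.
\end{proof}

\section{Simple Proof for Existence of
\texorpdfstring{\boldmath$\frac{3n}{4n-1}$}{3n/(4n-1)}-MMS Allocations}\label{sec:proof}

Consider an ordered certified instance with $n\ge2$. By appending goods of value zero, we may assume
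that $m\ge2n+1$. Let
\[ S_1:=\{1\},\qquad S_2:=\{n,n+1\},\qquad S_3:=\{2n-1,2n,2n+1\},\qquad T:=[m]\setminus[2n]. \]
We show that $\nextBag$ (Algorithm~\ref{alg}) always finds a valid reduction. Call the instance
\emph{reducible} if some agent accepts one of $S_1,S_2,S_3$, and \emph{irreducible} otherwise.

\begin{algorithm}[ht]
\caption{$\nextBag$}\label{alg}
\textbf{Input:} An ordered certified instance with $n\ge2$ and $m\ge2n+1$.\\
\textbf{Output:} A set of goods that some agent accepts and that is safe for all agents.
\begin{algorithmic}[1]
\For{$k=1,2,3$}
  \State \textbf{if} some agent accepts $S_k$ \textbf{then return} $S_k$
\EndFor
\State \textbf{if} some agent accepts $S_1\cup T$ \textbf{then} $B\gets S_1$
  \textbf{else} $B\gets S_2$
\While{no agent accepts $B$}
  \State add a good of $T\setminus B$ to $B$
\EndWhile
\State \Return $B$
\end{algorithmic}
\end{algorithm}

\subsection{Reducible Instance}

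\begin{lemma}\label{lem:red}
In a reducible instance, the set $S_k$ returned by $\nextBag$ is safe for every agent.
\end{lemma}
\begin{proof}
Fix an agent with valuation $u$, and take her certificate from Lemma~\ref{lem:prefix}. We claim that
$t\ge(k-1)n+1$. For $k=1$, this holds because the piles are non-empty. For $k\ge2$ we have $u(1)<3$,
so every pile has at least two goods and $t\ge2n\ge n+1$. If $k=3$ and $t=2n$, then every pile is a
pair. One of these $n$ pairs avoids $[n-1]$, so its value is at most $u(S_2)<3$, a contradiction.

By the claim and the pigeonhole principle, some pile $P$ contains $k$ of the first $(k-1)n+1$ goods.
Since $S_k$ consists of the last $k$ of these goods, we can swap each good of $S_k\setminus P$ with
a distinct earlier good of $P\setminus S_k$. No other pile loses value, and $P$ now contains $S_k$.
Delete this pile, sending its goods outside $S_k$ to the pool. In total we lose at most the original
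contribution of $P$, which is at most $4$.
\end{proof}

\subsection{Irreducible Instance}

\begin{lemma}\label{lem:irred}
In an irreducible instance, $\nextBag$ does not run out of goods, and the set $B$ it returns is safe
for every agent.
\end{lemma}
\begin{proof}
Fix an agent with valuation $u$. Since the instance is ordered and $u(S_3)<3$,
\begin{equation}\label{eq:small}
u(2n+1)<1\qquad\text{and}\qquad u(2n)+u(2n+1)<2.
\end{equation}
Take her certificate from Lemma~\ref{lem:prefix}. As before, $u(1)<3$ gives $t\ge2n$.
By~\eqref{eq:small}, moving goods of $T$ to the pool does not lower the score. So she has a
certificate whose piles partition $[2n]$ and whose pool is $T$.

Nobody accepts the initial bag. Hence, if $B$ is returned, it arose by adding one good of $T$ to a
set that nobody accepts, and so
\begin{equation}\label{eq:bag}
u(B)<3+u(2n+1).
\end{equation}

\textbf{Case 1}: some agent accepts $S_1\cup T$.
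The bag starts as $S_1$, so the goods do not run out. Move good $2n$ to the pool, at cost at most
$\max(0,u(2n)-1)$. The $n$ piles now hold $2n-1$ goods, so some pile $P$ has at most one good.
Since $1\in B$, Lemma~\ref{lem:remove} applies to $P$: map the good in $P\setminus B$, if there is
one, to good $1$. By~\eqref{eq:bag} and~\eqref{eq:small}, the total cost is at most
\[ u(B)+\max\bigl(0,\,u(2n)-1\bigr)<\max\bigl(3+u(2n+1),\;2+u(2n)+u(2n+1)\bigr)<4. \]

\textbf{Case 2}: no agent accepts $S_1\cup T$.
The bag starts as $S_2$. By~\eqref{eq:pile}, every pile has value at least $3-u(T)>u(1)$, so it has
at least two goods. Hence every pile is a pair, and one of these pairs, $P$, avoids $[n-1]$. Then
$u(S_2\cup T)\ge u(P)+u(T)\ge3$, so the goods do not run out. Moreover,
$P\setminus B=P\setminus S_2\subseteq\{n+2,\dots,2n\}$, so Lemma~\ref{lem:remove} applies with any
bijection from $P\setminus S_2$ to $S_2\setminus P$. The cost is at most $u(B)$, which is less than
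$4$ by~\eqref{eq:bag} and~\eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
By Lemma~\ref{lem:ordered}, we may assume that the instance is ordered. We use induction on $n$.
If $n=1$, the only agent accepts the set of all goods, by~\eqref{eq:pile}. If $n\ge2$,
Lemmas~\ref{lem:red} and~\ref{lem:irred} provide a set that some agent accepts and that is safe for
everyone. Give it to that agent. The remaining agents and goods form an ordered certified instance,
to which the induction hypothesis applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Tight Example}\label{sec:tight}

For every $n$, Theorem~\ref{thm:cert} becomes false if the threshold $4n-1$ in
Definition~\ref{def:cert} is replaced by any smaller number.

\begin{example}
Let $0<\eps<1$, and take $4n-1$ goods, each worth $1-\eps$ to all $n$ agents. Placing every good in
the pool gives the score $(4n-1)(1-\eps)$. However, every allocation leaves some agent with at most
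three goods, and she does not accept them.
\end{example}

The example limits only what can be deduced from the score. It is not an upper bound on MMS
approximation, since its agents have identical valuations.

\section{Conclusion}

We proved that $\frac{3n}{4n-1}$-MMS allocations always exist, which contains the theorem
of~\cite{agst}. The simplification comes from weakening the hypothesis, from a bound on the maximin
share to the existence of a certificate, so that it survives every step of the algorithm.
Certificates appear only in the analysis: once the valuations are scaled, the algorithm merely sorts
the goods and asks agents whether they accept certain sets. It would be interesting to know whether
another score gives an equally short proof of a constant factor above $3/4$.

\end{document}
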